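# Mode sketches of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uemura showed that diagrams of ∞-logoses and lex accessible functors, indexed by a finite poset with thin triangles, are equivalent to single ∞-logoses equipped with modalities. We extend this from finite posets to all small ∞-categories by letting the modalities depend on types. For every shape, the equivalence holds when the functors and modalities preserve enough limits. For arbitrary lex accessible functors, we determine exactly the shapes on which every diagram is reconstructed from modalities, and exactly those on which the equivalence holds for every choice of thin triangles.

## 1. Introduction

### 1.1 Previous results

Uemura's main theorem [U, §6] concerns a *mode sketch*, that is, a finite poset with a set of thin triangles. It identifies diagrams of ∞-logoses and lex accessible functors of that shape with ∞-logoses carrying one modality for each element, subject to three axioms.

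Shah [S, Theorem B] proved a conjecture of Barwick–Glasman–Haine [BGH] identifying such lax diagrams on a finite poset with stratified ∞-topoi. Niefield [N] had proved the analogue for ordinary toposes, again for finite posets. For presentable stable ∞-categories, Ayala–Mazel-Gee–Rozenblyum [AMR, Theorem A] allow posets with finite principal down-sets. For toposes and ∞-topoi, finite posets are the most general shapes for which I know a proof in the literature.

### 1.2 Definitions

"Category" means ∞-category, "logos" means ∞-topos, and "modality" means lex accessible localization. We write $\mathcal S$ for spaces, $\mathcal P(C)$ for presheaves, and $K\cdot X$ for the colimit of the constant diagram $X$ on a space $K$.

The category $\mathrm{Top}$ has logoses as objects and geometric morphisms as arrows, pointing in the direction of the direct image. Our categories of models and diagrams are therefore opposite to Uemura's.

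**Definition 1.1.** A *sketch* $(C,T)$ is a small category $C$ with a set $T$ of composable pairs of arrows, called *thin*. A *diagram* of shape $(C,T)$ is a locally cocartesian fibration $E\to C$ such that:

- the fibres $E_c$ are logoses;
- the transition functor $F_\beta:E_b\to E_c$ of each $\beta:b\to c$ is lex and accessible;
- the canonical map $F_{\gamma\beta}\to F_\gamma F_\beta$ is invertible for thin $(\beta,\gamma)$.

A morphism is a functor over $C$ that is a direct image functor on each fibre. This defines $\mathrm{Diag}(C,T)$.

This is the fibrational form of Uemura's diagrams, with $C$ the opposite of his poset. The translation is by straightening and mates [U, §5; AGH], and our proofs do not use it.

Given a functor $Y:C\to L$ into a logos, write $\beta^*\dashv\Pi_\beta$ for pullback and dependent product along $Y_\beta:Y_b\to Y_c$.

**Definition 1.2.** A *model* of $(C,T)$ consists of a logos $L$, a functor $Y:C\to L$, and modalities $\bigcirc_c:L_{/Y_c}\to L_c\subset L_{/Y_c}$ with $\Pi_\beta L_b=L_c$ for invertible $\beta$. Put
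$$F_\beta=\bigcirc_c\Pi_\beta:L_b\to L_c,\qquad u_c=\bigcirc_c(Y_c\times -):L\to L_c .$$
We require:

- **(A)** For all $c,d$, the map $\mathrm{Map}(c,d)\cdot Y_c\to Y_c\times Y_d$ over $Y_c$, with components $(\mathrm{id},Y_\gamma)$, is inverted by $\bigcirc_c$.
- **(B)** For thin $(\beta,\gamma)$, the map $F_{\gamma\beta}\to F_\gamma F_\beta$ induced by the unit is invertible.
- **(C)** The functors $u_c$ are jointly conservative.

A morphism is a geometric morphism $g:L'\to L$ with an equivalence $Y'\simeq g^*Y$, such that the induced morphisms $g_c:L'_{/Y'_c}\to L_{/Y_c}$ satisfy $g_{c*}L'_c\subset L_c$. This defines $\mathrm{Mod}(C,T)$.

For a finite poset, $Y$ is redundant and these are exactly Uemura's models (§7.1).

Let $\mathcal L\to C$ be the cocartesian fibration with fibres $L_{/Y_c}$ and transition functors $\Pi_\beta$. Its full subcategory $D(L)$ on the objects of the $L_c$ is a diagram with transition functors $F_\beta$. This gives a functor
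$$D:\mathrm{Mod}(C,T)\to\mathrm{Diag}(C,T).$$

**Type-theoretic reading.** One postulates types $Y_c$ with an action of $C$, and a modality $\bigcirc_{c,y}$ for each $y:Y_c$. Then
$$F_\beta(A)(z)=\bigcirc_{c,z}\textstyle\prod_{y:Y_b}\prod_{\beta y=z}A(y).$$
Axiom (A) says that $\gamma\mapsto\gamma y$ is a $\bigcirc_{c,y}$-equivalence. Axiom (C) says that the join of the modalities is the top modality.

Like Uemura's axioms, these pass to every slice $L_{/X}$. For (A) and (C), the induced modalities invert the same maps. For (B), the new transition functors are $A\mapsto u_cX\times_{F_\beta u_bX}F_\beta A$. If $C$ is an ordinary category, (A) and (C) force the $Y_c$ to be sets, so the action needs no higher coherence data. As in [U], the theorems themselves are semantic.

### 1.3 New results

Section 2 constructs the oplax limit $\mathrm{Gl}(E)$ of a diagram. A subscript $\kappa$ denotes the full subcategory of diagrams whose $F_\beta$ preserve $\kappa$-small limits, or of models whose $\bigcirc_c$ do. For $\kappa=\omega$ this is no restriction.

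**Theorem A (all shapes).** Let $(C,T)$ be any sketch. Let $\kappa$ be an uncountable regular cardinal such that every slice $C_{/c}$ is essentially $\kappa$-small. Then $D:\mathrm{Mod}_\kappa(C,T)\to\mathrm{Diag}_\kappa(C,T)$ is an equivalence, with inverse $\mathrm{Gl}$.

In particular, this covers every small diagram of ∞-topoi and direct image functors. The next two theorems put no extra condition on the functors.

A space is *compact* if it is a retract of a finite CW complex. Call $C$:

- *slice-finite* if every $C_{/c}$ is equivalent to a finite ordinary category without non-identity endomorphisms;
- *tame* if the mapping spaces of every $C_{/c}$ are compact.

**Theorem B (the exact range of the equivalence).** If $C$ is slice-finite, then $D:\mathrm{Mod}(C,T)\to\mathrm{Diag}(C,T)$ is an equivalence for every $T$, with inverse $\mathrm{Gl}$. Conversely, if $D$ is an equivalence for $T=\emptyset$, then $C$ is slice-finite.

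Besides finite posets, slice-finite shapes include $(\mathbb N,\le)$, parallel arrows, the semi-simplex and globe categories, finite sets with injections, and all ∞-groupoids.

**Theorem C (the exact range of reconstruction).** For any sketch $(C,T)$, the following are equivalent.

1. $C$ is tame.
2. $\mathrm{Gl}$ defines a fully faithful left adjoint of $D$.
3. Every diagram of shape $(C,T)$ is equivalent to $D(L)$ for some model $L$.

Tame shapes include all posets, all free categories (for instance the shape of an endofunctor), and all categories with finite hom-sets (for instance $\Delta^{op}$). For posets we identify the image of $\mathrm{Gl}$.

**Corollary D.** Let $C$ be any poset. For a model $L$ and a finite subset $S\subset C$, let $L_S$ be the localization of $L$ inverting exactly the maps inverted by all $u_c$ with $c\in S$. Then $\mathrm{Diag}(C,T)$ is equivalent to the category of models for which $L\to\lim_S L_S$ is an equivalence.

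We also extend the theorem of Shah.

**Corollary E.** Suppose all endomorphisms in $C$ are invertible, as holds for posets and for slice-finite categories. Then $\mathrm{Gl}:\mathrm{Diag}(C,\emptyset)\to\mathrm{Top}_{/\mathcal P(C)}$ is an equivalence if and only if $C$ is slice-finite.

The construction $D$ extends those in [AMR, S, U], and the finite case of Lemma 4.2 is the usual fracture argument. The obstructions in §§5–6 are related to the failure of Ind-completion to commute with functor categories [HTT, §5.3.5; H]. The use of fibrewise joins in §6 comes from the work of Ganea and Švarc on sectional category.

### 1.4 Standard facts

Lex functors between logoses preserve limits indexed by compact spaces, since these are retracts of finite limits. We also use the following.

**(F1)** For lex accessible $\Phi:L_0\to L_1$, the *Artin gluing*, with objects $(X_0,X_1,X_1\to\Phi X_0)$, is a logos [U, §5.4]. Its projections preserve colimits, and limits of any shape that $\Phi$ preserves. A small limit of logoses along inverse image functors is a logos, and is the colimit in $\mathrm{Top}$ [HTT, 6.3.2.3].

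**(F2)** Lifts of $g:L'\to L$ along the étale morphism $L_{/U}\to L$ correspond to points of $g^*U$. Direct images commute with étale base change. The functor $L\to\mathrm{Top}$, $U\mapsto L_{/U}$, preserves colimits [HTT, §§6.1.3, 6.3.5].

**(F3)** For every inverse image functor, there is a unique modality on its domain that inverts the same maps [HTT, 5.5.4.15–16, 6.2.1.1].

**(F4)** For $E\to C$, put $E^c=E\times_CC_{/c}$. If $\mathcal M\to C$ is a cocartesian fibration, then natural transformations $(E^c\to\mathcal M_c)_c$ are equivalent to functors $E\to\mathcal M$ over $C$, by restriction along $A\mapsto(A,\mathrm{id})$ [GHN, Theorem 4.5].

## 2. Gluing

Let $E\to C$ be a diagram. Define $\mathrm{Gl}(E)\subset\mathrm{Fun}(E,\mathcal S)^{op}$ to consist of the functors that are corepresentable on each fibre. For $X\in\mathrm{Gl}(E)$, write $h_X$ for the functor and $X_c\in E_c$ for the corepresenting objects. Thus $X$ is a coherent system of maps $X_c\to F_\beta X_b$.

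**Lemma 2.1.** $\mathrm{Gl}(E)$ is a logos. The evaluations $X\mapsto X_c$ are jointly conservative. They preserve colimits, and limits of any shape preserved by all $F_\beta$.

*Proof.* Joint conservativity is clear. First let $C=[n]$ and induct on $n$. The case $n=0$ is the Yoneda lemma.

Let $E_+$ be the part of $E$ over $\{1,\dots,n\}$. There are no arrows from $E_+$ to $E_0$, so a functor $H:E\to\mathcal S$ is the same as a triple
$$(H_0,\ H_+,\ \mathrm{Lan}\,H_0\to H_+).\tag{1}$$
Here $\mathrm{Lan}\,H_0$ is the left Kan extension to $E$, formed in large spaces and restricted to $E_+$.

If $H_0$ is corepresented by $A$, then $\mathrm{Lan}\,H_0=\mathrm{Map}_E(A,-)|_{E_+}$. This is $h_{\Phi A}$ for an object $\Phi A\in\mathrm{Gl}(E_+)$ with $(\Phi A)_k=F_{0k}A$. So $\mathrm{Gl}(E)$ is the Artin gluing of $\Phi:E_0\to\mathrm{Gl}(E_+)$. By induction, $\Phi$ is accessible and preserves the limits that all $F_\beta$ preserve. Now apply (F1).

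In general, let $E_\sigma$ be the pullback of $E$ along $\sigma:[n]\to C$. Colimits of simplicial spaces are universal, so the nerve of $E$ is the colimit of the nerves of the $E_\sigma$. Hence
$$\mathrm{Fun}(E,\mathcal S)=\lim_\sigma\mathrm{Fun}(E_\sigma,\mathcal S),\qquad \mathrm{Gl}(E)=\lim_\sigma\mathrm{Gl}(E_\sigma).\tag{2}$$
The restriction functors commute with evaluations, so they preserve colimits and the relevant limits. Apply (F1) again. ∎

Each evaluation has a right adjoint. By the Yoneda lemma these assemble to a functor $R:E\to\mathrm{Gl}(E)$ with $\mathrm{Map}(X,Re)\simeq h_X(e)$.

For a logos $L$, composition with $R$ identifies geometric morphisms $\mathrm{Gl}(E)\to L$ with functors $E\to L$ that are direct images on fibres. Indeed, both are the functors $L^{op}\times E\to\mathcal S$ that over each $c$ have the form $\mathrm{Map}(\psi_c^*-,-)$ for an inverse image functor $\psi_c^*$. Under mates, this is the universal property of the oplax limit.

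Thus $\mathrm{Gl}$ is left adjoint to the inclusion of $\mathrm{Top}$, as diagrams over a point, into the category of diagrams over varying bases. The inverse image functors it induces are given by precomposition.

**Lemma 2.2.** Let $e\in E_b$. Suppose all transition functors preserve limits indexed by $\mathrm{Map}(b,d)$, for every $d$. If $\mathrm{Map}(b,t)$ is contractible and $e'\in E_t$, then $\mathrm{Map}_E(e,e')\to\mathrm{Map}(Re,Re')$ is an equivalence.

*Proof.* Call $H\to h_Z$ a *reflection* if it induces equivalences $\mathrm{Map}(X,Z)\to\mathrm{Nat}(H,h_X)$ for all $X\in\mathrm{Gl}(E)$. By the Yoneda lemma,
$$\mathrm{Map}_E(e,-)\to h_{Re}=\mathrm{Map}(Re,R-)$$
is a reflection. On $E_d$ its source is $\mathrm{colim}_{\delta:b\to d}\,\mathrm{Map}(F_\delta e,-)$, which is already corepresentable for $d=t$. So it suffices to prove the following claim.

*Suppose that on each fibre $H$ has the form $\mathrm{colim}_{k\in K}\mathrm{Map}(A_k,-)$, for a space $K$ such that all transition functors preserve $K$-indexed limits. Then $H$ has a reflection that restricts to a reflection on each fibre.*

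For $C=[0]$, the reflection is given by $\lim_k A_k$. For $C=[n]$, use the notation of (1), and choose reflections $H_0\to h_{Z_0}$ and $H_+\to h_{Z_+}$ by induction. We have $\mathrm{Lan}\,H_0=\mathrm{colim}_k\,h_{\Phi A_k}$ and $\Phi Z_0=\lim_k\Phi A_k$. So $\mathrm{Lan}\,H_0\to h_{\Phi Z_0}$ is also a reflection.

Hence $\mathrm{Lan}\,H_0\to H_+\to h_{Z_+}$ extends over $h_{\Phi Z_0}$. This defines $Z\in\mathrm{Gl}(E)$ and a map $H\to h_Z$. By (1),
$$\mathrm{Nat}(H,h_X)=\mathrm{Nat}(H_0,h_{X_0})\times_{\mathrm{Nat}(\mathrm{Lan}\,H_0,\,h_{X_+})}\mathrm{Nat}(H_+,h_{X_+}),$$
and likewise for $h_Z$. Our map induces equivalences on all three terms, so it is a reflection.

For general $C$, a reflection is a terminal object in the category of pairs $(X,H\to h_X)$. By (2), this is the limit of the corresponding categories for the $E_\sigma$. In each of those, an object is terminal exactly when its restrictions to the fibres are, by the case $[n]$ and joint conservativity. So the restriction functors preserve terminal objects. The limit therefore has a terminal object, which the projections preserve. ∎

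**Lemma 2.3.** Let $q:C'\to C$ be a right fibration with small fibres $W_b$. Then $\mathrm{Gl}(q^*E)\simeq\mathrm{Gl}(E)_{/U}$ over $\mathrm{Gl}(E)$, for some $U$. The evaluations at the objects $w\in W_b$ define points of $U_b$, which exhibit $U_b\simeq W_b\cdot1$.

*Proof.* The projection $q^*E\to E$ is a right fibration, so right Kan extension along it takes limits over fibres. It therefore preserves fibrewise corepresentability. It gives a left adjoint $q_!$ of restriction, with $(q_!X)_b=\mathrm{colim}_{w\in W_b}X_w$.

Put $U=q_!1$. Over $b$, the induced adjunction $\mathrm{Gl}(q^*E)\rightleftarrows\mathrm{Gl}(E)_{/U}$ is the descent equivalence $\mathrm{Fun}(W_b,E_b)\simeq(E_b)_{/W_b\cdot1}$. So its unit and counit are invertible. The point defined by $w$ is the $w$-component of the unit $1\to q^*q_!1$, which is the colimit inclusion. ∎

## 3. The adjunction

Let $\mathrm{Fam}\subset\mathrm{Fun}(C^\triangleright,\mathrm{Top})$ be the full subcategory of cocones with étale legs. By (F2), its objects are pairs $(L,Y:C\to L)$. Its morphisms are pairs $(g,\theta:Y'\to g^*Y)$, with $\theta$ not necessarily invertible.

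By Lemma 2.3, the cocone $\mathrm{Gl}(E^c)\to\mathrm{Gl}(E)$ is an object $(\mathrm{Gl}(E),Y^E)$ of $\mathrm{Fam}$. Let $x_c:E_c\to\mathrm{Gl}(E^c)$ be the geometric morphism whose inverse image is evaluation at $\mathrm{id}_c$. It defines a point $t_c$ of $(Y^E_c)_c$, and Lemma 2.3 gives
$$\mathrm{Map}(c,d)\cdot1\xrightarrow{\ \simeq\ }(Y^E_d)_c,\qquad\gamma\mapsto Y^E_\gamma t_c.\tag{3}$$

**Proposition 3.1.** Naturally in $(L,Y)\in\mathrm{Fam}$,
$$\mathrm{Map}_{\mathrm{Fam}}\big((\mathrm{Gl}(E),Y^E),(L,Y)\big)\simeq\mathrm{Map}_{\mathrm{Diag}}(E,\mathcal L).$$
If $(g,\theta)$ corresponds to $\varphi$, then $\varphi_c=g_{c*}x_{c*}$. Moreover, $g_*R$ is the composite of $\varphi$ with the functor $\mathcal L\to L$ given by dependent product along $Y_c\to1$.

*Proof.* By (3), $\mathrm{colim}\,Y^E=1$, because $\mathrm{colim}_d\mathrm{Map}(c,d)$ is contractible. By (F2), the source is therefore a colimit cocone. So the left side is the space of natural transformations $(\mathrm{Gl}(E^c)\to L_{/Y_c})_c$ in $\mathrm{Top}$.

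By the adjunction of §2, these are the natural transformations $(E^c\to L_{/Y_c})_c$ that are direct images on each fibre of $E^c\to C_{/c}$.

By (F4), arbitrary natural transformations $(E^c\to L_{/Y_c})_c$ correspond to functors $\varphi:E\to\mathcal L$ over $C$. The restriction to the fibre over $\beta:b\to c$ is $\Pi_\beta\varphi_b$. These are all direct images exactly when the $\varphi_b$ are. The last assertions follow by restricting the morphism of cocones along $A\mapsto(A,\mathrm{id})$. ∎

Let $\eta$ be the morphism of diagrams corresponding to the identity of $(\mathrm{Gl}(E),Y^E)$.

**Proposition 3.2.**

(a) Suppose every $x_{c*}$ is fully faithful. Then their images make $(\mathrm{Gl}(E),Y^E)$ a model of $(C,\emptyset)$, and $\eta$ induces $\mathrm{Map}_{\mathrm{Mod}}(\mathrm{Gl}(E),L)\simeq\mathrm{Map}_{\mathrm{Diag}}(E,D(L))$ for every model $L$.

(b) The hypothesis of (a) holds if all endomorphisms in $C$ are invertible.

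(c) Suppose all $F_\beta$ preserve limits indexed by the mapping spaces of the slices of $C$. Then the hypothesis of (a) holds, and $\eta:E\to D(\mathrm{Gl}(E))$ is an equivalence. In particular, $\mathrm{Gl}(E)$ is a model of $(C,T)$ if $E$ has shape $(C,T)$.

*Proof.* (a) Axiom (A) is (3), and (C) is Lemma 2.1. The images of the $x_{c*}$ are compatible with invertible arrows of $C$, because they form the essential image of $\eta$.

Let $(g,\theta)$ correspond to $\varphi$. Then $\varphi$ lands in $D(L)$ exactly when every $g_{c*}$ preserves modal objects. It remains to show that $\theta$ is then invertible.

The left adjoint of $\varphi_c$ factors through $\bigcirc_c$, so it inverts the map in (A) for $L$. The image of that map is
$$\mathrm{Map}(c,d)\cdot1\to(g^*Y_d)_c,\qquad \gamma\mapsto (g^*Y_\gamma)\theta_ct_c=\theta_dY^E_\gamma t_c.$$
By (3), $(\theta_d)_c$ is invertible for all $c,d$. So $\theta$ is invertible.

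(b) In $C_{/c}$, each space $\mathrm{Map}(\mathrm{id}_c,\gamma)$ is contractible if $\gamma$ is invertible, and empty otherwise. Apply Lemma 2.2 to $E^c$, with $e$ and $e'$ over $\mathrm{id}_c$.

(c) Let $A\in E_b$, $B\in E_c$ and $\beta:b\to c$. On maps $A\to B$ over $\beta$, the functor $\eta$ is
$$\mathrm{Map}_{E^c}\big((A,\beta),(B,\mathrm{id}_c)\big)\to\mathrm{Map}_{\mathrm{Gl}(E^c)}\big(R(A,\beta),R(B,\mathrm{id}_c)\big).$$
Since $\mathrm{id}_c$ is terminal, Lemma 2.2 shows that this is an equivalence. So $\eta$ is fully faithful, and hence so is each $x_{c*}$. The essential image of $\eta$ is $D(\mathrm{Gl}(E))$ by definition. ∎

If $C$ is tame, (c) applies to every diagram. This proves $(1)\Rightarrow(2)$ in Theorem C, and $(2)\Rightarrow(3)$ is immediate.

## 4. The equivalences

Fix a model $L$. For $\beta:b\to c$, put $\beta^\sharp=\bigcirc_b\beta^*:L_{/Y_c}\to L_b$. Its right adjoint is $\Pi_\beta|_{L_b}$.

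**Lemma 4.1.**

(a) $\beta^\sharp Z$ is the fibre of $u_bZ\to u_bY_c\simeq\mathrm{Map}(b,c)\cdot1$ over $\beta$. The functors $\beta^\sharp$, for $\beta\in C_{/c}$, are jointly conservative.

(b) Let $\gamma:d\to c$, $K=\mathrm{Map}_{C_{/c}}(\beta,\gamma)$ and $A\in L_b$. The counits $\gamma^*\Pi_\gamma\Pi_\delta A\to\Pi_\delta A$ give an equivalence $\gamma^*\Pi_\beta A\simeq\lim_{\delta\in K}\Pi_\delta A$.

*Proof.* (a) The object $\beta^*Z$ is the pullback of $Y_b\times Z\to Y_b\times Y_c$ along $(\mathrm{id},Y_\beta)$. Apply $\bigcirc_b$ and use (A). The points $\beta$ cover $\mathrm{Map}(b,c)\cdot1$, so conservativity follows from (C).

(b) By (a) and (A), $\bigcirc_b$ inverts $K\cdot Y_b\to Y_b\times_{Y_c}Y_d$. Being lex, it also inverts the base change $\mathrm{colim}_\delta\,\delta^*Z\to Y_b\times_{Y_c}Z$, for any $Z\to Y_d$. Mapping into $A$ gives
$$\mathrm{Map}(Z,\gamma^*\Pi_\beta A)\simeq\lim_\delta\mathrm{Map}(Z,\Pi_\delta A).\qquad∎$$

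For the rest of this section, assume either the hypothesis of Theorem A, or that $C$ is slice-finite and $\kappa=\omega$.

**Lemma 4.2.** If $L\in\mathrm{Mod}_\kappa(C,T)$, then $L_{/Y_c}$ is generated under $\kappa$-small limits by the objects $\Pi_\beta A$, with $\beta:b\to c$ and $A\in L_b$.

*Proof.* Choose representatives $\beta$ of the equivalence classes of objects in $C_{/c}$.

Suppose $\kappa$ is uncountable. The functor $U=(\beta^\sharp)_\beta$ is conservative and preserves totalizations. Its right adjoint is the $\kappa$-small product $V(A)=\prod_\beta\Pi_\beta A_\beta$. The coaugmented cosimplicial object $Z\to(VU)^{\bullet+1}Z$ splits after applying $U$. Hence $Z\simeq\mathrm{Tot}\,(VU)^{\bullet+1}Z$.

Suppose $C$ is slice-finite. Number the representatives $\beta_1,\dots,\beta_n$ so that there is no arrow $\beta_k\to\beta_j$ for $j<k$. Put $Q_k=\Pi_{\beta_k}\beta_k^\sharp$. By Lemma 4.1(b), $\beta_j^\sharp Q_k=1$ for $j<k$, and $\beta_k^\sharp$ inverts the unit of $Q_k$. Define objects under $Z$ by
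$$Z_0=1,\qquad Z_k=Z_{k-1}\times_{Q_kZ_{k-1}}Q_kZ .$$
By induction, $Z_k$ is built from the stated objects by finite limits, and $Z\to Z_k$ is inverted by $\beta_1^\sharp,\dots,\beta_k^\sharp$. So $Z\simeq Z_n$. ∎

The next lemma holds for every $C$.

**Lemma 4.3.** Let $g:L'\to L$ be a morphism of models, and let $\varepsilon$ denote the counit of $g_d^*\dashv g_{d*}$. Then $D(g)$ is fully faithful if and only if $\bigcirc'_d$ inverts $\varepsilon_{\Pi_\delta A}$ for all $\delta:b\to d$ and $A\in L'_b$.

*Proof.* Let $B\in L'_d$. On maps $A\to B$ over $\delta$, the functor $D(g)$ is
$$\mathrm{Map}(\Pi_\delta A,B)\to\mathrm{Map}(g_{d*}\Pi_\delta A,g_{d*}B)\simeq\mathrm{Map}(g_d^*g_{d*}\Pi_\delta A,B).$$
This is precomposition with $\varepsilon$. ∎

**Proof of Theorem A and of the first half of Theorem B.** By Lemma 2.1 and Proposition 3.2, $\mathrm{Gl}\dashv D$ is an adjunction between $\mathrm{Diag}_\kappa$ and $\mathrm{Mod}_\kappa$ with invertible unit. It suffices to show that $D$ is conservative on $\mathrm{Mod}_\kappa$.

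Let $g:L'\to L$ be such that $D(g)$ is an equivalence. Identify $L'_d$ with $L_d$ using $g_{d*}$. Passing to left adjoints gives $\bigcirc'_dg_d^*\simeq\bigcirc_d$, and hence $u'_dg^*\simeq u_d$. By (C), $g^*$ is conservative.

The functors $\bigcirc'_d$ and $\bigcirc'_dg_d^*g_{d*}\simeq\bigcirc_dg_{d*}$ both preserve $\kappa$-small limits. By Lemma 4.3, the transformation $\bigcirc'_d\varepsilon$ between them is invertible on the objects $\Pi_\delta A$. By Lemma 4.2 it is invertible everywhere.

By étale base change, every $u'_d$ therefore inverts the counit of $g^*\dashv g_*$. By (C), $g_*$ is fully faithful. Its left adjoint is conservative, so it is an equivalence. It identifies the modal objects, so it is an equivalence of models. ∎

## 5. Tameness is necessary

We prove $(3)\Rightarrow(1)$ in Theorem C. Fix $\beta:b\to c$ and $\gamma:d\to c$, and put $K=\mathrm{Map}_{C_{/c}}(\beta,\gamma)$. For any diagram $E$ and $A\in E_b$, the canonical maps $F_\beta\simeq F_{\gamma\delta}\to F_\gamma F_\delta$ give
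$$F_\beta A\to\lim_{\delta\in K}F_\gamma F_\delta A.\tag{4}$$

If $E=D(L)$, then (4) factors through the comparison map from $F_\gamma\lim_\delta F_\delta A$. Indeed, $\Pi_\gamma$ preserves limits, so the maps $\Pi_\beta A\simeq\Pi_\gamma\Pi_\delta A\to\Pi_\gamma F_\delta A$ give a map $\Pi_\beta A\to\Pi_\gamma\lim_\delta F_\delta A$. Now apply $\bigcirc_c$.

We construct a diagram in which this factorization forces $K$ to be compact. Write $K=\mathrm{colim}_{\lambda\in\Lambda}K_\lambda$ as a filtered colimit of finite complexes. For $x\in C$, put
$$E_x=\mathrm{Fun}\big(\Lambda,\mathcal S_{/\mathrm{Map}(x,d)}\big)\times_{\mathcal S_{/\mathrm{Map}(x,d)}}\mathcal S_{/\mathrm{Map}(x,c)} .$$
The first leg is $\mathrm{colim}_\Lambda$, and the second is pullback along $\gamma\circ-$. Both are inverse image functors, so $E_x$ is a logos. Pullback along precomposition makes $x\mapsto E_x$ a functor on $C$, whose transitions are inverse image functors. Its cocartesian fibration is a diagram of shape $(C,T)$ for every $T$.

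Since $K$ is the fibre of $\mathrm{Map}(b,d)\to\mathrm{Map}(b,c)$ over $\beta$, we have an object
$$A=\big((K_\lambda\to\mathrm{Map}(b,d))_\lambda,\ \ \beta:1\to\mathrm{Map}(b,c)\big)\in E_b .$$
Let $r:E_d\to\mathrm{Fun}(\Lambda,\mathcal S)$ take the fibre of the first component over $\mathrm{id}_d$. Let $r':E_c\to\mathcal S$ take the fibre of the second component over $\mathrm{id}_c$. Then $r'F_\gamma\simeq\mathrm{colim}_\Lambda\, r$, and $(rF_\delta A)_\lambda$ is the fibre of $K_\lambda$ over $\delta$.

The space $r'F_\beta A$ is the loop space of $\mathrm{Map}(b,c)$ at $\beta$. The map (4) induces
$$r'F_\beta A\to\lim_\delta\,\mathrm{colim}_\lambda\,(rF_\delta A)_\lambda=\mathrm{Map}_{/\mathrm{Map}(b,d)}(K,K),$$
which sends the constant loop to $\mathrm{id}_K$. If $E\simeq D(L)$, this map factors through $\mathrm{colim}_\lambda(r\lim_\delta F_\delta A)_\lambda$. It therefore factors through
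$$\mathrm{colim}_\lambda\,\lim_\delta\,(rF_\delta A)_\lambda=\mathrm{colim}_\lambda\,\mathrm{Map}_{/\mathrm{Map}(b,d)}(K,K_\lambda).$$
So $K$ is a retract of some $K_\lambda$. This completes the proof of Theorem C. ∎

## 6. Slice-finiteness is necessary

Assume that $D:\mathrm{Mod}(C,\emptyset)\to\mathrm{Diag}(C,\emptyset)$ is an equivalence. By Theorem C, $C$ is tame. Fix $c\in C$ and put $J=C_{/c}$.

**Lemma 6.1.** Let $q:I\to J$ be a functor from a small category. A morphism of pro-objects in $\mathcal P(I)$ is invertible if its restriction to every fibre $I_\beta$ is invertible.

*Proof.* A pro-object $(X_\alpha)$ is determined by the lex accessible functor $\mathrm{colim}_\alpha\mathrm{Map}(X_\alpha,-)$. So we are given a transformation $\tau:M\to N$ of lex accessible functors $\mathcal P(I)\to\mathcal S$. The hypothesis says that $\tau$ is invertible on all right Kan extensions from the fibres $I_\beta$.

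*Step 1: a model.* Write $q(i)=(s_i:|i|\to c)$. Put $L=\mathcal P(I)$ and $Y_x(i)=\mathrm{Map}(|i|,x)$. Then $L_{/Y_x}$ is the category of presheaves on pairs $(i,\xi:|i|\to x)$. Let $\bigcirc_x$ be restriction to the full subcategory where $\xi$ is invertible.

At such a pair, the map in (A) is precomposition with $\xi$, so (A) holds. Taking $\xi=\mathrm{id}$ gives (C). The arrows $s_i$ form a point $s:1\to Y_c$.

We claim that $\tau$ is invertible on $s^*\Pi_\beta A$, for $\beta:b\to c$ and $A\in L_b$. The left adjoint of $s^*\Pi_\beta|_{L_b}$ sends $Z$ to the presheaf
$$(i,\ \xi:|i|\simeq b)\mapsto Z(i)\times\{\text{paths }\beta\xi\simeq s_i\}.$$
Triples consisting of $i$, $\xi$ and such a path form the fibre $I_\beta$. So this left adjoint is restriction to $I_\beta$, followed by summation over paths. Hence $s^*\Pi_\beta A$ is a right Kan extension from $I_\beta$, as required.

*Step 2: attaching a point.* Let $L^M$ be the Artin gluing of $M$, with objects $(X,W\to MX)$. Call $X$ the open part and $W$ the closed part. Put
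$$Y^M_x=\big(Y_x,\ \mathrm{Map}(c,x)\to MY_x\big),\qquad \xi\mapsto M(Y_\xi s).$$
Then $L^M_{/Y^M_x}$ is the Artin gluing of a functor $M_x:L_{/Y_x}\to\mathcal S_{/\mathrm{Map}(c,x)}$. The fibre of $M_xX$ over $\xi$ is $M((Y_\xi s)^*X)$.

By (F3), there is a modality on $L^M_{/Y^M_x}$ inverting exactly the maps such that:

- the open part is inverted by $\bigcirc_x$;
- the closed part is invertible over every invertible $\xi:c\to x$.

Axioms (A) and (C) hold on both parts, as in Step 1. So $L^M$ is a model, and so is $L^N$.

The open part of a modal object is modal. This is because the left adjoint $X\mapsto(X,\emptyset)$ sends $\bigcirc_x$-equivalences to maps inverted by the new modality.

*Step 3: comparison.* Composition with $\tau$ is the inverse image functor of a morphism of models $g:L^N\to L^M$. Each $g_x^*$ preserves and reflects the maps inverted by the modalities. The direct image is
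$$g_{x*}(X,W)=(X,\ W\times_{N_xX}M_xX).$$
So the counit is invertible on open parts. Over $\xi$, its closed part is a base change of $\tau$ at $(Y_\xi s)^*X$.

Let $\delta:b\to x$, and let $A\in L^N_b$ have open part $A_0\in L_b$. Taking open parts is an étale pullback, so $\Pi_\delta A$ has open part $\Pi_\delta A_0$. For invertible $\xi$,
$$(Y_\xi s)^*\Pi_\delta A_0=s^*\Pi_{\xi^{-1}\delta}A_0,$$
and $\tau$ is invertible there by Step 1. By Lemma 4.3, $D(g)$ is fully faithful.

On each fibre, $D(g)$ has a conservative left adjoint, so $D(g)$ is an equivalence. By our assumption on $D$, so is $g$. The closed part of its counit at $(X,\mathrm{id}_{NX})$ is $\tau_X$. Hence $\tau$ is invertible. ∎

**Lemma 6.2.** Let $q:I\to J$ be as above, and let $V$ be a local system of spaces on $I$. If $V$ has a section over each fibre of $q$, then some pointwise join power $V^{*m}$ has a global section.

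*Proof.* Put $V_n=V^{*n}$, with the inclusions $V_n\to V_n*V$, and put $X=\prod_{n\ge1}(V_n\sqcup1)$. Over a fibre of $q$, each inclusion factors through $V_n*1\simeq1$. So $(V_n)_n\to1$ is an equivalence of ind-objects there.

Taking pointwise mapping spaces, $X\to(X^{V_n})_n$ is an equivalence of pro-objects on every fibre. By Lemma 6.1 it is an equivalence. Hence, for some $m$, the restriction $X^{V_m}\to X^{V_1}$ factors through the diagonal $X\to X^{V_1}$.

Let $f:V_m\to X$ be the inclusion in the $m$-th factor and the added point in all other factors. Then $f|_{V_1}$ factors through a global section of $X$. Since $V_1$ has nonempty values, the $m$-th component of this section lies in $V_m$. ∎

We now prove the converse in Theorem B.

**Endomorphisms in $J$ are invertible.** Suppose $e$ is not invertible. Then no positive power of $e$ is invertible, so iterating $e$ gives a conservative functor $(\mathbb N,\le)\to J$.

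Let $I$ be the poset of simplices of a triangulation of $\mathbb{RP}^\infty$, mapping to $\mathbb N$ by dimension. The composite $I\to J$ is conservative. Its fibres are therefore ∞-groupoids, and they map to $I$ through its discrete set of objects. So the nontrivial double cover $V$ has a section over each fibre.

But $V^{*m}$ is the sphere bundle of the sum of $m$ tautological line bundles. It has no section, because the top Stiefel–Whitney class $w_1^m$ is nonzero. This contradicts Lemma 6.2.

**Automorphism spaces in $J$ are contractible.** Let $G$ be such a space. It is compact, by tameness. The fibres of $BG\to J$ are empty or contractible, so Lemma 6.2 applies to the path fibration $V$ on $BG$.

Thus $BG$ is a retract of the total space of some $V^{*m}$. This total space is a finite colimit of the total spaces of the powers $V^k$ for $1\le k\le m$. These are the spaces $G^{k-1}$, so $BG$ is compact.

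Let $G_0$ be the identity component. Both $G_0$ and the universal cover $BG_0$ of $BG$ have homology in a bounded range of degrees. Over any field, the tensor product of their top nonzero homology groups survives in the Serre spectral sequence of $G_0\to1\to BG_0$. Both top degrees are therefore zero. So $BG_0$ is simply connected and acyclic, hence contractible.

Now $G$ is a finite group of finite cohomological dimension, so it is trivial.

**$J$ has finitely many objects up to equivalence.** Let $\Omega$ be the subobject classifier of $\mathcal P(J)$. For a full subcategory $S$ spanned by finitely many equivalence classes, let $\Omega_S$ be the right Kan extension of $\Omega|_S$.

The map $\Omega\to(\Omega_S)_S$ is a pro-equivalence at each object of $J$. By Lemma 6.1 with $I=J$, it is a pro-equivalence. So $\Omega$ is a retract of some $\Omega_S$, and $\mathrm{Map}(-,\Omega)$ inverts every map that is invertible on $S$.

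Suppose $j\notin S$. Let $\partial y_j$ be the sieve of non-invertible arrows in the representable presheaf $y_j$. The inclusion $\partial y_j\subset y_j$ is invertible on $S$. But restriction $\mathrm{Sub}(y_j)\to\mathrm{Sub}(\partial y_j)$ identifies the distinct subobjects $y_j$ and $\partial y_j$. This is a contradiction, so $S=J$.

**Conclusion.** We have shown that the core $(C_{/c})^\simeq$ is a finite set for every $c$, and that all endomorphism spaces in $C_{/c}$ are contractible. For $\gamma:d\to c$, the space $\mathrm{Map}_{C_{/c}}(\beta,\gamma)$ is the fibre of $(C_{/d})^\simeq\to(C_{/c})^\simeq$ over $\beta$. It is therefore a finite set. So $C$ is slice-finite, and Theorem B is proved. ∎

## 7. Posets and stratifications

### 7.1 Recovering Uemura's theorem

Let $C$ be a poset. By (A) and (C), each $Y_c$ is subterminal. So $L_c\subset L_{/Y_c}\subset L$ is a modality on $L$ with reflector $u_c$, and
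$$D(L)=\{(c,A):A\in L_c\}\subset C\times L .$$
Axiom (A) says that $u_bY_d$ is $1$ for $b\le d$, and $0$ otherwise.

Uemura's axioms are (B), (C), and the condition that $u_b$ is constant at $1$ on $L_c$ whenever $c\not\le b$. Our (A) implies this condition. Indeed, $u_cY_b=0$, so objects of $L_c$ become terminal over $Y_b$.

Conversely, let $C$ be finite and assume Uemura's axioms. Let $0_c$ be the initial object of $L_c$. Then $Y_d=\prod_{c\not\le d}0_c$ has the required values $u_bY_d$. By (C), these values determine $Y_d$, show that $Y$ is monotone, and show that Uemura's morphisms preserve it. So the two categories of models agree, and Theorem B contains his theorem.

For infinite posets, $Y$ cannot be omitted. The points of the one-point compactification of $\mathbb N$ satisfy Uemura's axioms for a discrete poset, but its sheaf logos is not the product of these points.

### 7.2 Proof of Corollary D

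Posets are tame. By Theorem C, it suffices to determine when the counit $\mathrm{Gl}(E)\to L$ is invertible, where $E=D(L)$. By Proposition 3.1, the counit corresponds to the projection $E\subset C\times L\to L$.

For finite $S$, consider $L_S$ together with the images of the $Y_c$ and the subcategories $L_c$, for $c\in S$. This is a model of $S$ with diagram $E|_S$. By Theorem B, $\mathrm{Gl}(E|_S)\to L$ is the inclusion of $L_S$.

Since $E$ is the filtered union of the $E|_S$, we have $\mathrm{Gl}(E)=\lim_S\mathrm{Gl}(E|_S)$. So the inverse image functor of the counit is $L\to\lim_SL_S$. ∎

### 7.3 Proof of Corollary E

We first check that endomorphisms in a slice-finite category are invertible. Given $e:c\to c$, we have $e^m\simeq e^n$ in $C_{/c}$ for some $m>n$. So $e^n$ and $e^{n+1}$ map to each other. As $C_{/c}$ has no non-identity endomorphisms, the arrow $e:e^{n+1}\to e^n$ is invertible.

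Now suppose all endomorphisms in $C$ are invertible. For a model $L$, let $\pi^*:\mathcal P(C)\to L$ be the colimit-preserving extension of $Y$. By (A), $u_b\pi^*W\simeq W(b)\cdot1$. By (C), $\pi^*$ is therefore lex. This defines a forgetful functor
$$\mathrm{Mod}(C,\emptyset)\to\mathrm{Top}_{/\mathcal P(C)}.\tag{5}$$
By Proposition 3.2(b), $\mathrm{Gl}$ takes values in models and is left adjoint to $D$. The functor in Corollary E is its composite with (5).

*The functor (5) is fully faithful.* Let $\partial y_c\subset y_c$ be the sieve of non-invertible arrows, and put $U_c=\pi^*\partial y_c\subset Y_c$. By Lemma 4.1(a), $\beta^\sharp U_c$ is $0$ for invertible $\beta$, and $1$ otherwise.

The closed modality of $U_c$ sends $Z$ to the join $Z*U_c$ over $Y_c$. The functors $\beta^\sharp$ preserve joins and are jointly conservative. So this modality inverts a map exactly when $\bigcirc_c$ does. Hence $\bigcirc_c$ is the closed modality of $U_c$. Every geometric morphism over $\mathcal P(C)$ respects these modalities, so it is a morphism of models.

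*If $C$ is slice-finite, then (5) is essentially surjective.* Given $\pi:L\to\mathcal P(C)$, put $Y_c=\pi^*y_c$ and let $\bigcirc_c$ be the closed modality of $U_c$.

In $\mathcal P(C_{/c})$, the closed modality of $\partial y_c$ is evaluation at $\mathrm{id}_c$, so (A) holds there. Since $\pi^*$ preserves joins, (A) holds in $L$.

For (C), suppose every $u_c$ inverts $f$. We show that $Y_c\times f$ is invertible, by induction on the greatest length of a chain of non-invertible arrows ending at $c$. This length is finite. The objects $Y_b$, for non-invertible $b\to c$, cover $U_c$. So $Y_c\times f$ is invertible over $U_c$. It is also inverted by the closed modality of $U_c$, so it is invertible. The $Y_c$ cover $1$, so $f$ is invertible.

Thus for slice-finite $C$, both (5) and $\mathrm{Gl}$ are equivalences. Conversely, suppose their composite is an equivalence. Since (5) is fully faithful, $\mathrm{Gl}:\mathrm{Diag}(C,\emptyset)\to\mathrm{Mod}(C,\emptyset)$ is an equivalence. So is its right adjoint $D$, and $C$ is slice-finite by Theorem B. ∎
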